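# Sharp distribution-free Gaussian approximation of subgraph counting processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Owada proved a functional central limit theorem (FCLT) for subgraph counts of a geometric graph outside an expanding ball. He assumed Poisson input and a spherically symmetric density with a regularly varying or (sub)exponential tail. We prove a non-asymptotic Gaussian coupling in the supremum norm that holds for every density and every region. The error is polylogarithmic in the sparse and critical regimes. In general the normalized error is $\tau^{-1/(4k-1)}$ up to logarithms, where $\tau$ is the variance scale and $k$ is the order of the subgraph. This exponent is optimal. We deduce the FCLTs left open by Owada, for i.i.d. samples and for superexponential tails.

## 1. Introduction

Fix $d\ge1$ and a connected graph $\Gamma$ with $k\ge2$ vertices. For a $k$-point configuration $Y$, let $h_t(Y)$ be the indicator that joining its points at distance at most $t$ gives a graph isomorphic to $\Gamma$. Let $\eta$ be a Poisson process on $\mathbb R^d$ with finite, absolutely continuous intensity measure $\mu$. The subgraph counting process is
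$$G(t)=\sum_{Y\subset\eta,\ |Y|=k}h_t(Y),\qquad t\ge0.$$

### Previous results

Owada [1, Theorems 4.3 and 5.3] proved FCLTs for $\mu_n(dx)=nf(x)\mathbf 1\{|x|\ge R_n\}dx$, with $R_n\to\infty$ and $f$ as in the abstract. His sparse, critical and dense regimes correspond to $nf(R_ne_1)$ tending to $0$, to $\xi\in(0,\infty)$, and to $\infty$. He gave no rate, and left open superexponential tails, such as the normal law, and i.i.d. input.

For finitely many counts, central limit theorems are in Penrose [2]. Rates were obtained by Reitzner and Schulte [3], by Schulte and Yukich [4], and, on general metric measure spaces, by Trauthwein and Yukich [5].

For tails, the closest result is due to Thomas [6]. He proved finite-dimensional limit theorems and Kolmogorov bounds on diverging half-spaces. He allowed Gaussian-type tails and non-spherical level sets, and observed a loss of dimension for very light tails.

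The FCLTs of Döbler, Kasprzak and Peccati [7] use the sample size as the time parameter. To my knowledge, no previous result couples the whole process $t\mapsto G(t)$ to a Gaussian process uniformly in $\mu$, or settles Owada's superexponential case.

### A universal coupling

For $T>0$ put
$$m=1\vee\sup_x\mu(B(x,T)),$$
$$\tau=\tau(\mu,T)=2+\int\big[\mu(B(x,T))^{k-1}+\mu(B(x,T))^{2k-2}\big]\,\mu(dx),$$
$$\mathcal E=\min\big\{m^{k-3/4},\ \tau^{1/2-1/(4k-1)}\big\}.$$
We always have $\operatorname{Var}G(t)\le C\tau$ for $t\le T$. If $\Gamma$ is complete, then $\tau\asymp1+\operatorname{Var}G(T)$ (see Section 2).

**Theorem 1.** There is $C=C(d,k)$ such that the following hold for all $\mu$, $\Gamma$ and $T$. Let $Z$ be the continuous centered Gaussian process with the covariance of $G$.

(a) There is a coupling with
$$\Big\|\sup_{t\le T}|G(t)-\mathbb EG(t)-Z(t)|\Big\|_2\le C(\log\tau)^{k+5}\mathcal E.$$

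(b) Suppose $\mu=nf\mathbf 1_\Omega\,dx$, where $f$ is any probability density and $\Omega$ is any Borel set. Put $p_\Omega=\int_\Omega f$. Let $\hat G$ be the counting process of those points of an i.i.d. $f$-sample of size $n$ that lie in $\Omega$. There is a coupling with
$$\mathbb E\sup_{t\le T}|\hat G(t)-\mathbb E\hat G(t)-Z(t)|\le C(\log\tau)^{k+5}\mathcal E+C\sqrt{p_\Omega\tau}.$$

For bounded $m$, the error in (a) is polylogarithmic, as in the Komlós–Major–Tusnády theorem [8]. Only the logarithmic factor can then be improved, since the error is at least $1/2$ whenever $G$ jumps. For unbounded $m$, neither exponent in $\mathcal E$ can be lowered.

**Theorem 2.** Let $\Gamma$ be complete and $T=1$. There are $c>0$ and a sequence of measures $\mu$ with $m^{k-3/4}\asymp\tau^{1/2-1/(4k-1)}\to\infty$ such that every coupling with every centered Gaussian process $Z$ satisfies
$$\Big\|\sup_{t\le1}|G(t)-\mathbb EG(t)-Z(t)|\Big\|_2\ge c\,\mathcal E.$$

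### Superexponential tails

Let $d\ge2$ and $f(x)=\rho(|x|)$, where $\rho=\Lambda e^{-\psi}$. We keep Owada's von Mises assumptions:

- $\psi\in C^2$, $\psi'>0$, $\psi\to\infty$, and $a=1/\psi'$ satisfies $a'\to0$;
- $\Lambda(r+a(r)u)/\Lambda(r)\to1$ as $r\to\infty$, for each $u$;
- $\Lambda(rs)\le Cs^\gamma\Lambda(r)$ for some $\gamma\ge0$, all $s\ge1$ and all large $r$.

We drop his assumption that $\lim a>0$. The superexponential case is $a\to0$.

Let $G_n$ be the process for $\mu_n=nf\mathbf 1\{|x|\ge R_n\}dx$, where $R_n\to\infty$. Put $a_n=a(R_n)$, and choose a scale $r_n=o(R_n)$ with $a_n/r_n\to\kappa\in[0,\infty)$. Define
$$\lambda_n=n\rho(R_n)a_nr_n^{d-1},\qquad K_n=|S^{d-1}|(R_n/r_n)^{d-1},\qquad b_n^2=K_n\lambda_n^k(1+\lambda_n)^{k-1}.$$
For $1\le\ell\le k$ define
$$\Sigma^\kappa_\ell(s,t)=\frac1{\ell!\,(k-\ell)!^2}\int h_s(x_1,\dots,x_k)\,h_t(x_1,\dots,x_\ell,x_{k+1},\dots,x_{2k-\ell})\,e^{-\sum u_i}\,du\,dy.$$
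Here $x_i=(y_i,\kappa u_i)$ and $y_1=0$. The other $y_i$ range over $\mathbb R^{d-1}$, and all $u_i$ range over $[0,\infty)$.

Call $\Gamma$ *realizable in $\mathbb R^j$* if $h_1=1$ at some $k$-tuple of points of $\mathbb R^j$. Shrinking the tuple slightly shows that $h_1=1$ on a nonempty open set of tuples.

**Theorem 3.** Suppose $\lambda_n\to\lambda\in[0,\infty]$ and $K_n\lambda_n^k\to\infty$. For Poisson and for i.i.d. input, the process
$$b_n^{-1}\big(G_n(r_nt)-\mathbb EG_n(r_nt)\big),\qquad t\ge0,$$
converges in $\mathcal D[0,\infty)$ to a continuous centered Gaussian process with covariance
$$\sum_{\ell=1}^k\frac{\lambda^{k-\ell}}{(1+\lambda)^{k-1}}\,\Sigma_\ell^\kappa.$$
This means $\Sigma^\kappa_k$ if $\lambda=0$ and $\Sigma_1^\kappa$ if $\lambda=\infty$. The limit is nonzero exactly when $\Gamma$ is realizable in $\mathbb R^{d-1}$ (if $\kappa=0$) or in $\mathbb R^d$ (if $\kappa>0$). The condition $K_n\lambda_n^k\to\infty$ is necessary for a nonzero Gaussian limit under any normalization.

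Owada's question is the case $a\to0$, $r_n=1$, so that $\kappa=0$. The limits are then his heavy-tail processes in dimension $d-1$, up to constants. The three regimes are governed by $na_nf(R_ne_1)$ instead of $nf(R_ne_1)$.

For the standard normal law, the transition occurs at $R_n^2=2\log n-\log\log n+O(1)$. The condition $K_n\lambda_n^k\to\infty$ becomes
$$R_n^2-2\log n-\Big(\frac{d-1}k-1\Big)\log\log n\to-\infty.$$

Some graphs, such as the 4-cycle when $d=2$, are realizable in $\mathbb R^d$ but not in $\mathbb R^{d-1}$. Theorem 3 gives them a nonzero limit at scale $r_n=a_n$. At unit scale, no normalization works in the sparse or critical regime.

**Theorem 4.** Take Poisson input, $a\to0$, $r_n=1$ and $\lambda_n=O(1)$. Suppose $\Gamma$ is not realizable in $\mathbb R^{d-1}$. If $(G_n-\mathbb EG_n)/\omega_n$ converges weakly in $\mathcal D[0,\infty)$ for some $\omega_n\ge1$, then the limit is zero.

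**Scope.** The rates in Theorem 1 concern the Gaussian process with the exact covariance of $G$. How fast that covariance converges depends on $f$. Also, for the graphs in Theorem 4, we do not decide whether a normalization smaller than $b_n$ works at unit scale when $\lambda_n\to\infty$.

**Method.** We use the martingale embedding of Eldan, Mikulincer and Zhai [9], who compare $\int A_t^{1/2}dB_t$ with $\int(\mathbb EA_t)^{1/2}dB_t$ for i.i.d. sums. Their trace estimate costs the square root of the dimension. We replace it by a dimension-free estimate in each direction. We also give different weights to the linear and nonlinear parts of the statistic, which produces the exponent $k-3/4$.

## 2. Preliminaries

In Sections 2–5, constants depend only on $d$ and $k$. We write $|\cdot|$ for the Euclidean norm and $\|U\|_q=(\mathbb E|U|^q)^{1/q}$.

Following [1], write $h_t=h_t^+-h_t^-$, where $h_t^-$ indicates that the geometric graph is connected and has more edges than $\Gamma$. Both $h_t^\pm$ are indicators, nondecreasing in $t$, and supported on connected configurations. Let $G^\pm$ be the corresponding counts.

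For bounded symmetric kernels $g,g'$, the Mecke formula gives (see [3])
$$\operatorname{Cov}\Big(\sum_Yg(Y),\sum_Yg'(Y)\Big)=\sum_{\ell=1}^k\frac1{\ell!\,(k-\ell)!^2}\int g(\mathbf x,\mathbf y)\,g'(\mathbf x,\mathbf y')\,d\mu^{2k-\ell},\tag{1}$$
where $\mathbf x$ consists of $\ell$ points.

Tile $\mathbb R^d$ by cubes $Q_z$, $z\in\mathbb Z^d$, of side $kT$. Call $z,w$ adjacent, written $z\sim w$, if $|z-w|_\infty\le1$. A $k$-set that is connected at radius $T$ lies in pairwise adjacent cubes. Put $\mu_z=\mu(\bigcup_{w\sim z}Q_w)$.

Subdivide each $Q_z$ into boundedly many cubes $Q$ of diameter at most $T$. For $j\in\{k,2k-1\}$,
$$\sum_Q\mu(Q)^j\le\int\mu(B(x,T))^{j-1}\mu(dx)\le\sum_z\mu_z^j\le C\sum_Q\mu(Q)^j.$$
Hence, for some $C_1\ge1$,
$$\max_z\mu_z\le C_1m,\qquad\sum_z(\mu_z^k+\mu_z^{2k-1})\le C_1\tau,\qquad m^{2k-1}\le C_1\tau.\tag{2}$$
By (1), $\operatorname{Var}G(t)\le C\tau$ for $t\le T$. For complete $\Gamma$, restricting the terms $\ell=1,k$ of (1) to single cubes $Q$ gives $\tau\le C(1+\operatorname{Var}G(T))$. The same subdivision argument gives $\tau(\mu,sT)\le C_s\tau(\mu,T)$.

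We use two standard inequalities for $q\ge2$. Their constants do not depend on the dimension. For a continuous Euclidean martingale $N$ starting at $0$, the Burkholder–Davis–Gundy inequality gives
$$\|N_t\|_q\le Cq\,\big\|(\operatorname{tr}\langle N\rangle_t)^{1/2}\big\|_q.\tag{3}$$
For independent Euclidean vectors $U_j$, symmetrization and the Khintchine–Kahane inequality give
$$\Big\|\sum_j(U_j-\mathbb EU_j)\Big\|_q\le2\sqrt q\,\Big\|\Big(\sum_j|U_j|^2\Big)^{1/2}\Big\|_q.\tag{4}$$

## 3. A coupling for local polynomials

**Lemma 5.** Let $A$ be a bounded random positive semidefinite matrix with mean $\bar A$, and let $V$ be an $\bar A$-invariant subspace. Suppose $q\ge2$, $b\ge1$ and
$$\|(A-\bar A)w\|_q\le b\,\|w^\top Aw\|_q^{1/2}\qquad\text{for all }w\in V.\tag{5}$$
Then every unit vector $u\in V$ satisfies
$$\|(A^{1/2}-\bar A^{1/2})u\|_q\le Cb\log(2+\operatorname{tr}\bar A).$$

*Proof.* The left side $x$ of (5) satisfies $x^2\le b^2(w^\top\bar Aw+|w|x)$. Thus
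$$\|(A-\bar A)w\|_q\le b(w^\top\bar Aw)^{1/2}+b^2|w|.\tag{6}$$
The identity $\sqrt x=\pi^{-1}\int_0^\infty x(x+s)^{-1}s^{-1/2}ds$ gives $A^{1/2}-\bar A^{1/2}=\pi^{-1}\int_0^\infty\Delta_s\,s^{-1/2}ds$, where
$$\Delta_s=A(A+s)^{-1}-\bar A(\bar A+s)^{-1}=s(A+s)^{-1}(A-\bar A)(\bar A+s)^{-1}.$$
The first expression shows that $|\Delta_su|\le1$. The second shows that $|\Delta_su|\le|(A-\bar A)w_s|$ for the deterministic vector $w_s=(\bar A+s)^{-1}u\in V$. By (6),
$$\|\Delta_su\|_q\le b\min\{s^{-1/2},\,(\operatorname{tr}\bar A)^{1/2}s^{-1}\}+b^2s^{-1}.$$
Integrate against $s^{-1/2}ds$, using the bound $1$ for $s\le b^2$ and the last bound for $s>b^2$. ∎

Now take finitely many independent Bernoulli$(p_i)$ variables $\xi_i$, and give each index $i$ a site $z(i)\in\mathbb Z^d$. Let
$$P(x)=\sum_{|I|=k}\Phi_I\prod_{i\in I}x_i,\qquad\Phi_I\in\mathbb R^D,\quad|\Phi_I|\le1,$$
where $\Phi_I=0$ unless the sites of $I$ are pairwise adjacent. Put $W_z(x)=\sum_{i:z(i)\sim z}x_i$ and $m_z=W_z(p)$.

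**Proposition 6.** Suppose that numbers $\tau\ge M\ge1$ satisfy
$$\sum_z(m_z^k+m_z^{2k-1})\le\tau,\qquad\sum_{z:\,m_z>M}m_z^{2k-2}\le M^{2k-3/2}.\tag{7}$$
Let $L=2+\log(D\tau)$. There is a coupling with $Z\sim N(0,\operatorname{Cov}P(\xi))$ such that
$$\big\|\,|P(\xi)-P(p)-Z|_\infty\big\|_2\le CL^{k+7/2}M^{k-3/4}.$$

*Proof.* **Step 1: decomposition.** For $j\in J$, $|J|\le k$ and $x\ge0$, the mixed partial derivative satisfies
$$|\partial_JP(x)|\le W_{z(j)}(x)^{k-|J|}.\tag{8}$$
It vanishes unless all sites of $J$ are adjacent to $z(j)$. It depends only on the $x_i$ with $i\notin J$ and $z(i)\sim z(j)$.

Call a site $z$, and each index at that site, *heavy* if $m_z>M$ and *light* otherwise. Split the orthogonal expansion
$$P(\xi)-P(p)=\sum_{J\ne\emptyset}\partial_JP(p)\prod_{j\in J}(\xi_j-p_j)=S_1(\xi)+S_2(\xi)+S_3(\xi).$$
Here $S_1$ contains the terms with $|J|=1$. The sum $S_2$ contains those with $|J|\ge2$ and all indices light, and $S_3$ contains the rest. These three vectors are uncorrelated.

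By (8), the terms with $|J|=\ell$ that involve a given site $z$ have total second moment at most $m_z^{\ell}m_z^{2k-2\ell}$. So (7) gives
$$\mathbb E|S_1|^2+\mathbb E|S_2|^2\le k\tau,\qquad\mathbb E|S_3|^2\le kM^{2k-3/2}.\tag{9}$$
Put $\alpha_i=\partial_iP(p)$. By (7) and (8), $|\alpha_i|\le M^{k-3/4}$ for all $i$, and $|\alpha_i|\le M^{k-1}$ for light $i$.

**Step 2: embedding.** Let $X_i$ be independent Wright–Fisher diffusions:
$$dX_i=\sigma_i\,dB_i,\qquad\sigma_i^2=X_i(1-X_i),\qquad X_i(0)=p_i.$$
They are $[0,1]$-valued martingales, and Itô's formula gives $\mathbb E\sigma_i^2(t)=e^{-t}p_i(1-p_i)$. We may therefore take $\xi_i=X_i(\infty)$.

Set $\tilde X_i=X_i$ for light $i$ and $\tilde X_i=p_i$ for heavy $i$. Set $\beta_i=\partial_iP(\tilde X)-\alpha_i$ for light $i$ and $\beta_i=0$ for heavy $i$. With $\theta=M^{1/4}$, define
$$Y_t=\big(S_1(X(t)),\ \theta S_2(X(t))\big)\in\mathbb R^D\oplus\mathbb R^D.$$
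By multilinearity, $dY=\sum_iv_i\,dX_i$ with $v_i=(\alpha_i,\theta\beta_i)$. Thus $d\langle Y\rangle_t=A_t\,dt$, where
$$A_t=\sum_i\sigma_i^2v_iv_i^\top.$$
Each $\beta_i$ is centered and independent of $X_i$. Hence $\bar A_t=\mathbb EA_t$ is block diagonal.

At time $t$, a term of degree $\ell$ has $(1-e^{-t})^\ell$ times its final second moment. By (9),
$$\operatorname{tr}\bar A_t=\frac d{dt}\mathbb E|Y_t|^2\le k^2\theta^2\tau e^{-t}.\tag{10}$$

**Step 3: local bounds.** Fix $t\le L$ and write $W_z=W_z(\tilde X(t))$. This is a sum of independent $[0,1]$-valued variables, with mean $m_z$. Let $M'\ge1$, $m_z\le M'$ and $y\ge\max(k,e^2M')$. Chernoff's bound gives
$$\mathbb P(W_z\ge y)\le(em_z/y)^y\le m_z^ke^{-y}.$$
Summing over $z$ and using (7), we get
$$\Big\|\max_{z:\,m_z\le M'}W_z\Big\|_{4kL}\le CLM'.\tag{11}$$

Put $\gamma_z^2=\sum_{z(i)=z}X_i|\beta_i|^2$ and $\gamma_*=\max_z\gamma_z$. We claim that
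$$\|\gamma_*\|_{2L}\le CL^{k+1/2}M^{k-1}.\tag{12}$$
At heavy sites, $\gamma_z=0$. At sites with $m_z\le1$, (8) gives $\gamma_z^2\le W_z(1+W_z^{k-1})^2$, so (11) with $M'=1$ handles all such sites together.

There remain at most $\tau$ sites, with $1<m_z\le M$. Let $i$ be an index at such a site. By (8), the martingale $\beta_i$ satisfies $\operatorname{tr}\langle\beta_i\rangle_t\le\int_0^tW_z(\tilde X(s))^{2k-3}ds$. By (3) and (11),
$$\|\beta_i\|_{4L}\le CL\cdot L^{1/2}(LM)^{k-3/2}=CL^kM^{k-3/2}.$$
Hölder's inequality gives $\gamma_z^{2L}\le W_z^{L-1}\sum_{z(i)=z}X_i|\beta_i|^{2L}$. Also $W_z\le1+(W_z-X_i)$, and the pair $(W_z-X_i,\beta_i)$ is independent of $X_i$. Therefore
$$\mathbb E\gamma_z^{2L}\le\sum_{z(i)=z}p_i\,\mathbb E\big[(1+W_z)^{L-1}|\beta_i|^{2L}\big]\le M(CLM)^{L-1}(CL^kM^{k-3/2})^{2L}.$$
Summing over these sites proves (12), because $\tau^{1/(2L)}\le e$.

**Step 4: verifying (5).** We have
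$$A_tw=\sum_i\sigma_i^2(v_i\cdot w)v_i,\qquad w^\top A_tw=\sum_zq_z,\quad\text{where }q_z=\sum_{z(i)=z}\sigma_i^2(v_i\cdot w)^2.$$
The contribution of site $z$ depends only on variables at sites adjacent to $z$. These contributions are therefore independent within each of the $3^d$ residue classes modulo $3$, and (4) applies to each class.

Suppose $w$ lies in the first block. The first block of $A_tw$ is a sum over $i$ of independent vectors, whose squared lengths sum to at most $\max_i|\alpha_i|^2\,w^\top A_tw$. By Cauchy–Schwarz, site $z$ contributes to the second block a vector of squared length at most $\theta^2\gamma_z^2q_z$. So (4) and Hölder's inequality give
$$\|(A_t-\bar A_t)w\|_L\le C\sqrt L\,\big(M^{k-3/4}+\theta\|\gamma_*\|_{2L}\big)\|w^\top A_tw\|_L^{1/2}.$$
By (12), condition (5) holds on the first block with $q=L$ and
$$b_1=CL^{k+1}M^{k-3/4}.$$

Suppose $w$ lies in the second block. Then only light sites contribute to $A_tw$, and site $z$ contributes a vector of squared length at most $(M^{2k-2}W_z+\theta^2\gamma_z^2)q_z$. By (4), (11) and (12), condition (5) holds on the second block with
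$$b_2=CL^{k+1}M^{k-1/2}=\theta b_1.$$

**Step 5: the coupling.** On an extension of the probability space, $dY=A_t^{1/2}dB$ for a standard Brownian motion $B$ in $\mathbb R^{2D}$. Define
$$(Z_1,\theta Z_2)=\int_0^\infty\bar A_t^{1/2}\,dB_t.$$
This vector is Gaussian and has the covariance of $Y_\infty=(S_1,\theta S_2)$.

Let $u$ be a coordinate vector in block $j$. By (3), Minkowski's inequality, Lemma 5 and (10),
$$\Big\|u\cdot\int_0^L(A_t^{1/2}-\bar A_t^{1/2})\,dB_t\Big\|_L\le CL\cdot L^{1/2}\cdot Lb_j.$$
Taking the maximum over the $D$ coordinates of a block costs a factor $D^{1/L}\le e$. By (10), the integral over $[L,\infty)$ has $L^2$ norm at most $C\theta$. Since $b_2/\theta=b_1$,
$$\big\|\,|S_j-Z_j|_\infty\big\|_2\le CL^{5/2}b_1,\qquad j=1,2.$$
Finally, take an independent $Z_3\sim N(0,\operatorname{Cov}S_3)$. By (9), $\|S_3-Z_3\|_2\le CM^{k-3/4}$. Then $Z=Z_1+Z_2+Z_3$ has the required properties. ∎

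## 4. Proof of Theorem 1

**Poisson vectors.** Set $M=\min\{C_1m,(C_1\tau)^{2/(4k-1)}\}$, so that $M^{k-3/4}\le C\mathcal E$. Any numbers $0\le m_z\le\mu_z$ satisfy (7) with $C_1\tau$ in place of $\tau$. Indeed, by (2), either there are no heavy sites, or the second sum in (7) is at most $C_1\tau/M=M^{2k-3/2}$.

Let $\Phi:(\mathbb R^d)^k\to\mathbb R^D$ be symmetric and measurable, with $|\Phi|\le1$. Suppose it vanishes unless its arguments lie in pairwise adjacent cubes. Put $S=\sum_{Y\subset\eta}\Phi(Y)$. We claim that there is a coupling with $Z_S\sim N(0,\operatorname{Cov}S)$ such that
$$\big\|\,|S-\mathbb ES-Z_S|_\infty\big\|_2\le C(\log(D\tau))^{k+7/2}\mathcal E.\tag{13}$$

To see this, divide each $Q_z$ with $|z|_\infty\le\nu$ into $2^{\nu d}$ congruent cubes $Q'_i$, each with site $z$. Put $\xi_i=\mathbf 1\{\eta\cap Q'_i\ne\emptyset\}$, so that $p_i\le\mu(Q'_i)$. Let $\Phi_I$ be the Lebesgue average of $\Phi$ over $\prod_{i\in I}Q'_i$. Proposition 6 applies to the resulting polynomial $P_\nu$, uniformly in $\nu$.

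Almost surely, the finitely many points of $\eta$ eventually occupy distinct small cubes. Lebesgue differentiation and absolute continuity then give $P_\nu(\xi)\to S$ almost surely. The convergence is dominated by $\eta(\mathbb R^d)^k$, so the means and covariances converge too. A weak subsequential limit of the couplings proves (13).

**Paths.** Let $(Z^+,Z^-)$ be centered Gaussian with the covariance of $(G^+,G^-)$. By (1) and (2), for a suitable $C_2\ge1$, the function
$$F(t)=C_2m^{k-1}\,\mathbb E[G^+(t)+G^-(t)]$$
satisfies
$$\mathbb E(Z^\pm(t)-Z^\pm(s))^2\le F(t)-F(s),\qquad s\le t\le T.$$
The function $F$ is continuous and nondecreasing, with $F(0)=0$ and $F(T)\le C\tau^2$. Choose $0=t_0<\dots<t_N=T$, with $N=2^J\le C\tau^2$, such that $F(t_j)-F(t_{j-1})\le1$ for all $j$.

By Dudley's entropy bound, $Z^\pm$ have continuous versions. Their oscillations over the intervals $[t_{j-1},t_j]$ are subgaussian with a universal constant. Hence the largest of these oscillations, denoted $O$, satisfies $\|O\|_2\le C\sqrt{\log\tau}$.

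Let $\Phi$ have the coordinates
$$(2J+2)^{-1/2}\big(h^\pm_{t_j}-h^\pm_{t_i}\big),$$
indexed by both signs and all dyadic integer intervals $(i,j]\subset(0,N]$. By monotonicity, at most one coordinate is nonzero for each sign and each of the $J+1$ dyadic levels. Thus $|\Phi|\le1$, and $D\le4N$.

Apply (13), and extend the coupling to the whole paths by regular conditional distributions. Each interval $(0,j]$ is a disjoint union of at most $J+1$ dyadic intervals. Therefore
$$\Delta=\max_{j,\pm}|G^\pm(t_j)-\mathbb EG^\pm(t_j)-Z^\pm(t_j)|$$
satisfies $\|\Delta\|_2\le C(\log\tau)^{k+5}\mathcal E$.

Each $G^\pm$ is monotone, and its mean increases by at most $1$ between grid points. Hence
$$\sup_{t\le T}|G^\pm(t)-\mathbb EG^\pm(t)-Z^\pm(t)|\le\Delta+1+O.$$
Taking $Z=Z^+-Z^-$ proves (a).

**I.i.d. input.** Take one i.i.d. sequence with density $f$. Build $\hat G$ from its first $n$ points and $G$ from its first $N'$ points, where $N'$ is an independent Poisson$(n)$ variable.

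Exactly $|\binom{N'}k-\binom nk|$ index sets occur in one sum but not the other. The points of each such set lie in $\Omega$ and are connected at radius $T$ with probability at most $n^{-k}\sum_z\mu_z^k$. Also $\mathbb E|\binom{N'}k-\binom nk|\le Cn^{k-1/2}$ and $\sum_z\mu_z=3^dnp_\Omega$. By Cauchy–Schwarz and (2),
$$\mathbb E\sup_{t\le T}|G(t)-\hat G(t)|\le Cn^{-1/2}\Big(\sum_z\mu_z\Big)^{1/2}\Big(\sum_z\mu_z^{2k-1}\Big)^{1/2}\le C\sqrt{p_\Omega\tau}.$$
This also bounds the difference of the means. Gluing with the coupling in (a) proves (b). ∎

## 5. Proof of Theorem 2

Let $K$ be a large integer and $\nu=K^2$. Put $t_z=0.6+z/(4K)$ and $s_z=(t_{z-1}+t_z)/2$. For $z=1,\dots,K$, take four balls of radius $1/(100K)$, centered on the first axis at
$$10z,\qquad10z+\tfrac12,\qquad10z+\tfrac12+s_z,\qquad10z+1+s_z.$$
Let $\mu$ spread mass $\nu$ uniformly over each ball. Then $m\asymp\nu$ and $\tau\asymp\nu^{2k-1/2}$. Both terms in $\mathcal E$ are thus of order $\nu^{k-3/4}$.

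Let $N_{z1},\dots,N_{z4}$ be the independent Poisson$(\nu)$ counts in group $z$. At time $1/4$, only points in the same ball are joined. By time $t_0$, balls 1 and 2 are completely joined, and so are balls 3 and 4. Balls 2 and 3 of group $z$ become joined during $(t_{z-1},t_z)$. No other edges appear by time $t_K$.

Put $\phi(x,y)=2^{k-1}\big[\binom xk+\binom yk\big]-\binom{x+y}k$. Then
$$2^{k-1}G(1/4)-G(t_0)=\sum_zH_z,\qquad H_z=\phi(N_{z1},N_{z2})+\phi(N_{z3},N_{z4}),\tag{14}$$
$$J_z:=G(t_z)-G(t_{z-1})=\binom{N_{z2}+N_{z3}}k-\binom{N_{z2}}k-\binom{N_{z3}}k.\tag{15}$$
The top-degree part of $\phi$ is $(x-y)^2$ times a homogeneous polynomial that is positive at $(1,1)$. Write $N_{zj}=\nu+\sqrt\nu\,\zeta_j$. Taylor expansion gives constants $c_1,c_2>0$ such that, up to errors $O(\nu^{-1/2})$ in $L^2$,
$$\hat H_z:=\frac{H_z-\mathbb EH_z}{\nu^{k-1}}=c_1\big[(\zeta_1-\zeta_2)^2+(\zeta_3-\zeta_4)^2-4\big],$$
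$$\hat J_z:=\frac{J_z-\mathbb EJ_z}{\nu^{k-1/2}}=c_2(\zeta_2+\zeta_3).$$
The $\zeta_j$ converge, with all moments, to independent standard normals. Regressing on $\zeta_2+\zeta_3$ gives
$$\operatorname{Cov}(\hat H_z,|\hat J_z|)\to c_3=\tfrac12c_1c_2\operatorname{Cov}(\zeta^2,|\zeta|)>0,\qquad\zeta\sim N(0,2).$$

Define
$$U=K^{-1/2}\sum_z\hat H_z,\qquad V=K^{-1/2}\sum_z\big(|\hat J_z|-\mathbb E|\hat J_z|\big).$$
The groups are independent, so $\|U\|_2+\|V\|_2\le C$ and $\mathbb EUV\to c_3$.

By (14) and (15), $U$ is a linear functional and $V$ is an even functional of the path $G-\mathbb EG$. Let $U',V'$ be the same functionals of $Z$. Since $Z$ and $-Z$ have the same law, $\mathbb EU'V'=0$.

Suppose the coupling error equals $\varepsilon\nu^{k-3/4}$. Then
$$\|U-U'\|_2\le C\varepsilon\nu^{1/4}K^{-1/2}=C\varepsilon,\qquad\|V-V'\|_2\le2\varepsilon\nu^{-1/4}K^{1/2}=2\varepsilon.$$
Thus $c_3-o(1)\le|\mathbb EUV-\mathbb EU'V'|\le C\varepsilon(1+\varepsilon)$. So $\varepsilon$ is bounded away from zero for large $K$. ∎

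## 6. Functional limit theorems

From now on, constants may also depend on $f$ and $T$.

**Corollary 7.** Consider any measures $\mu_n$, scales $r_n>0$ and numbers $b_n\to\infty$ with $\tau(\mu_n,r_n)=O(b_n^2)$. Suppose the covariance function of $b_n^{-1}(G_n^+,G_n^-)(r_n\,\cdot)$ converges pointwise to a continuous function. Then $b_n^{-1}(G_n-\mathbb EG_n)(r_n\,\cdot)$ converges in $\mathcal D[0,\infty)$ to the continuous centered Gaussian process with the limiting covariance. The same limit holds for i.i.d. input if $p_{\Omega_n}\to0$.

*Proof.* For each $T$ we have $\tau(\mu_n,Tr_n)=O(b_n^2)$, so the errors in Theorem 1 are $o(b_n)$. It remains to prove that the rescaled Gaussian processes $Z_n^\pm$ are tight in $C[0,T]$.

Let $V_n^\pm$ be their variance functions. By (1), $G_n^\pm(s)$ and $G_n^\pm(t)-G_n^\pm(s)$ are nonnegatively correlated for $s\le t$. Hence
$$\mathbb E(Z_n^\pm(t)-Z_n^\pm(s))^2\le V_n^\pm(t)-V_n^\pm(s).$$
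The monotone functions $V_n^\pm$ have continuous limits, so they converge uniformly on $[0,T]$. Dudley's bound now gives tightness. ∎

**Owada's theorems.** Let $\tau_n$ be the normalizing sequence of [1]. In his setting, $f\le Cf(R_ne_1)$ outside the ball. The mass of $f$ there is $O(R_n^df(R_ne_1))$ in the heavy-tailed case and $O(a_nR_n^{d-1}f(R_ne_1))$ in the light-tailed case. Thus $\tau=O(\tau_n)$ and $m=O(1+nf(R_ne_1))$.

His covariance computations [1, Propositions 7.2 and 7.5] apply unchanged to $h^\pm$. Corollary 7 therefore recovers both of his FCLTs and extends them to i.i.d. samples. (In the critical regime, those covariances give the coefficient $\xi^{(2k-\ell)/2}$ for his $\ell$-th process, rather than the $\xi^{2k-\ell}$ printed in the preprint.) For Poisson input in the sparse and critical regimes, the normalized coupling error is $O(\tau_n^{-1/2}(\log\tau_n)^{k+5})$.

**Proof of Theorem 3.** In the coordinates $x=(R_n+a_nu)\vartheta$, with $u\ge0$ and $\vartheta\in S^{d-1}$,
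$$\mu_n(dx)=n\rho(R_n)a_nR_n^{d-1}g_n(u)\,du\,d\vartheta,\qquad g_n(u)=\Big(1+\frac{a_nu}{R_n}\Big)^{d-1}\frac{\rho(R_n+a_nu)}{\rho(R_n)}.$$
Since $a'\to0$, we have $a_n/R_n\to0$. For each $\epsilon>0$ and all large $n$, we also have $|a(R_n+a_nv)/a_n-1|\le\epsilon v$ for all $v\ge0$. Therefore
$$\psi(R_n+a_nu)-\psi(R_n)=\int_0^u\frac{a_n\,dv}{a(R_n+a_nv)}$$
tends to $u$ and is at least $\epsilon^{-1}\log(1+\epsilon u)$. The assumptions on $\Lambda$ then give
$$g_n(u)\to e^{-u},\qquad g_n(u)\le C_B(1+u)^{-B}\quad\text{for every }B\text{ and all large }n.\tag{16}$$

Radial projection onto the sphere of radius $R_n$ is 1-Lipschitz outside that sphere. It follows that
$$\mu_n(\mathbb R^d)\le CK_n\lambda_n,\qquad\sup_x\mu_n(B(x,r_n))\le C\lambda_n.$$
Hence $\tau(\mu_n,r_n)\le2+Cb_n^2$.

Consider the $\ell$-th term of (1), with kernels at times $r_ns,r_nt\le r_nT$. Rotate the first shared point onto the positive $e_d$-axis. Parametrize the directions of the other points by
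$$\vartheta=\Big(r_ny/R_n,\ \sqrt{1-|r_ny/R_n|^2}\Big),\qquad y\in\mathbb R^{d-1}.$$
The kernels vanish unless all directions have this form with $|y|\le kT$. On that set, $R_n^{d-1}d\vartheta=(1+o(1))r_n^{d-1}dy$ uniformly. For fixed $(y,u)$,
$$(x-R_ne_d)/r_n\to(y,\kappa u).$$
The kernels are locally constant unless some distance equals $s$ or $t$. That exceptional set of $(y,u)$ is null because $d\ge2$. By (16) and dominated convergence, the $\ell$-th term equals
$$K_n\lambda_n^{2k-\ell}\big(\Sigma_\ell^\kappa(s,t)+o(1)\big).\tag{17}$$
No assumption on $\lambda_n$ was used here. The same computation applies to $h^\pm$, and the limits are continuous by dominated convergence. Since $R_n\to\infty$, we have $p_{\Omega_n}\to0$. Corollary 7 gives the convergence for both kinds of input.

Up to a constant, $\Sigma_\ell^\kappa(t,t)$ is the integral of the square of a partial integral of $h_t$. It is positive exactly when $h_t((y_i,\kappa u_i)_{i\le k})=1$ on a set of positive measure. For $t>0$ this is the stated realizability condition.

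Finally, $\mathbb EG_n(r_nt)=O(K_n\lambda_n^k)$ for both kinds of input. If $K_n\lambda_n^k$ is bounded along a subsequence, then along it the integer-valued variables $G_n(r_nt)$ have atoms of mass bounded below. This rules out a nondegenerate normal limit. ∎

**Proof of Theorem 4.** We may assume that $\Gamma$ is realizable in $\mathbb R^d$, since otherwise $G_n=0$. Fix $T$, and put $e_n(t)=\mathbb EG_n(t)$ and $e_n^*=\max_{t\le T}e_n(t)$.

*The normalization satisfies $e_n^*=O(\omega_n^2)$.* The $\mu_n$-masses of unit balls are bounded, so (1) gives $e_n(t)\le\operatorname{Var}G_n(t)\le Ce_n(t)$.

The fourth cumulant of a Poisson U-statistic is a finite linear combination of integrals of four copies of its kernel, with variables identified in a connected pattern [10]. Integrating out the variables outside the first copy bounds each such integral by $Ce_n(t)$. So the fourth central moment is at most $C(e_n(t)+e_n(t)^2)$.

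If $e_n^*\ge1$, the Paley–Zygmund inequality at a maximizing $t$ gives
$$\mathbb P\Big(\sup_{t\le T}|G_n(t)-e_n(t)|\ge\tfrac12\sqrt{e_n^*}\Big)\ge c.$$
Tightness of the normalized processes and $\omega_n\ge1$ now give $e_n^*=O(\omega_n^2)$.

*Copies of $\Gamma$ near the sphere are short-lived.* Put $H(Y)=\int_0^Th_t(Y)\,dt$ and fix $\delta>0$. Suppose $H(Y)>0$ and $Y\subset\{R_n\le|x|\le R_n+\delta\}$. For large $n$, the set $Y$ lies in a slab of width $2\delta$. Projecting onto a face of this slab decreases distances by at most $2\delta$.

Suppose $h_s(Y)=h_t(Y)=1$ with $s>0$ and $t\ge s+2\delta$. Then all edges have length at most $s$, and all non-edges have length greater than $t$. The projection would realize $\Gamma$ in $\mathbb R^{d-1}$, which is impossible. Hence $H(Y)\le2\delta$.

*Conclusion.* By (1), Cauchy–Schwarz and the bound on local masses,
$$\operatorname{Var}\int_0^TG_n(t)\,dt\le C\int H^2\,d\mu_n^k\le C\delta e_n^*+CK_n\lambda_n^k\int_{\delta/a_n}^\infty g_n(u)\,du.$$
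By (16), the last integral is smaller than every power of $a_n$. On the other hand, (17) with $\ell=k$, applied at scale $a_n$, gives
$$e_n^*\ge e_n(a_n)\ge cK_n\lambda_n^ka_n^{(d-1)(k-1)}$$
for large $n$, where $K_n$ and $\lambda_n$ keep their unit-scale values. Since $\delta$ is arbitrary,
$$\operatorname{Var}\int_0^TG_n(t)\,dt=o(e_n^*)=o(\omega_n^2).$$
Integration over $[0,T]$ is continuous on $\mathcal D[0,\infty)$. So the limit $X$ satisfies $\int_0^TX(t)\,dt=0$ almost surely, for every $T$. Right-continuity gives $X\equiv0$. ∎

## References

1. T. Owada, Functional central limit theorem for subgraph counting processes, *Electron. J. Probab.* 22 (2017), no. 17. Numbering follows arXiv:1506.00152.
2. M. Penrose, *Random Geometric Graphs*, Oxford University Press, 2003.
3. M. Reitzner and M. Schulte, Central limit theorems for U-statistics of Poisson point processes, *Ann. Probab.* 41 (2013); arXiv:1104.1039.
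4. M. Schulte and J. E. Yukich, Rates of multivariate normal approximation for statistics in geometric probability, arXiv:2103.00625.
5. T. Trauthwein and J. E. Yukich, Second-order Poincaré inequalities and localization on the Poisson space, arXiv:2605.23292.
6. A. M. Thomas, Central limit theorems and asymptotic independence for local U-statistics on diverging halfspaces, arXiv:2207.11142.
7. C. Döbler, M. Kasprzak and G. Peccati, Functional convergence of sequential U-processes with size-dependent kernels, arXiv:1912.02705.
8. J. Komlós, P. Major and G. Tusnády, An approximation of partial sums of independent RV's and the sample DF. I, *Z. Wahrsch. Verw. Gebiete* 32 (1975).
9. R. Eldan, D. Mikulincer and A. Zhai, The CLT in high dimensions: quantitative bounds via martingale embedding, *Ann. Probab.* 48 (2020); arXiv:1806.09087.
10. G. Last, M. Penrose, M. Schulte and C. Thäle, Moments and central limit theorems for some multivariate Poisson functionals, *Adv. Appl. Probab.* 46 (2014).
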